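\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\el}{\ell_{\mathcal{C}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem \ref{thm:realization}}
\newtheorem*{corA}{Corollary \ref{cor:allrationals}}
\newtheorem*{thmB}{Theorem \ref{thm:genus}}
\newtheorem*{thmC}{Theorem \ref{thm:cone}}
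\numberwithin{equation}{section}

\title[Realizing translation lengths on curve complexes]
{Realization of rational numbers as asymptotic translation lengths on curve complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a pseudo-Anosov mapping class of a closed surface. By a theorem of Bowditch, its asymptotic translation length $\el(f)$ on the curve complex is rational. We prove the converse: each positive rational number $p/q$ is such a translation length in every genus $g\ge 2q+2$. The mapping class can be chosen in any term of the Johnson filtration, and for these subgroups the linear dependence on $q$ is optimal. In the full mapping class group we show that some genus of order $q^{2/3}$ is always enough, and that for almost all $q$ the least genus realizing $1/q$ is $\sqrt q$ up to a logarithmic factor. The proofs rest on an exact combinatorial formula for the translation length of a product of pseudo-Anosov maps on overlapping subsurfaces. In the last part of the paper we find a closed hyperbolic 3-manifold with a 2-dimensional cone of fibered classes $(a,b)$ on which the translation length is exactly $1/(ab)$. The finite cyclic covers of this one manifold realize all positive rational numbers.
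\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

Let $S_g$ be the closed oriented surface of genus $g\ge2$. The mapping class group $\Mod(S_g)$ acts by isometries on the curve complex $\C(S_g)$, whose 1-skeleton carries the path metric $d_\C$. The \textit{asymptotic translation length} of $f\in\Mod(S_g)$ is
$$\el(f)=\lim_{n\to\infty}\frac{d_\C(x,f^nx)}{n},$$
where $x$ is any curve. It satisfies $\el(f^n)=|n|\,\el(f)$, and Masur--Minsky \cite{MM99} proved that it is positive exactly when $f$ is pseudo-Anosov. For a subgroup $H$ of $\Mod(S_g)$ we consider the \textit{length spectrum}
$$\Spec(H)=\{\el(f): f\in H \text{ is pseudo-Anosov}\}.$$

The bottom of the spectrum has received much attention; see \cite{FLM08,GT11,KS19,BS18,BKW21,Bad25}. In particular, its order of magnitude is $1/g^2$ for $\Mod(S_g)$ by Gadre--Tsai \cite{GT11}, and $1/g$ for the Torelli group $\I_g$ by Baik--Shin \cite{BS18}. The basic restriction on the other values is the following.

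\begin{thm}[\cite{Bow08}]\label{thm:bowditch}
For each $g\ge 2$ there is a positive integer $m$ such that $\Spec(\Mod(S_g))\subset\frac1m\Z$.
\end{thm}

Theorem \ref{thm:bowditch} leaves two questions. The first is the realization problem: which rational numbers occur? This is the counterpart, for the curve complex, of the problem of describing all stretch factors. Baik--Seo--Shin \cite{BSS21} considered the same problem for right-angled Artin groups acting on extension graphs, where they realized the numbers $3+1/k$. On curve complexes there are algorithms that compute the length of a given mapping class \cite{Sha12,Web15}. However, the families for which we know of an exact calculation are those of Watanabe \cite{Wat16} and Baik--Kim \cite{BK22}, together with the Anosov maps of the torus \cite{BKKS19}. All of these preserve a geodesic, so their lengths are integers. The work on small translation lengths cited above gives upper and lower bounds that differ by at least a constant factor.

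We solve the realization problem.

\begin{thmA}
Let $p$ and $q$ be positive integers and let $g\ge 2q+2$. Then there is a pseudo-Anosov $f\in\Mod(S_g)$ with
$$\el(f)=\frac pq .$$
Moreover, $f$ can be chosen in any given term of the lower central series of $\I_g$, and hence in any given term of the Johnson filtration.
\end{thmA}

\begin{corA}
The asymptotic translation lengths of pseudo-Anosov maps on the curve complexes of closed surfaces are exactly the positive rational numbers.
\end{corA}

For the Torelli group and its subgroups the bound on the genus is optimal up to a constant. Indeed, $\Spec(\I_g)$ contains $1/q$ for all $q\le g/2-1$ by Theorem \ref{thm:realization}, and for no $q>96(g-1)$ by \cite[Theorem 3.2]{BS18}.

The second question is how large the genus has to be in the full mapping class group. Let $G(q)$ be the least $g\ge 2$ such that $1/q\in\Spec(\Mod(S_g))$. Taking powers, we see that all the numbers $p/q$ occur in genus $G(q)$. The lower bound of Gadre--Tsai gives $G(q)\ge c\sqrt q$ for a universal constant $c>0$. We show that this is close to the truth for almost all $q$.

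\begin{thmB}
There is a constant $C$ which satisfies the following.
\begin{enumerate}
\item We have $G(q)\le Cq^{2/3}$ for every $q\ge1$.
\item We have $G(q)\le C\sqrt q\,(\log q)^2$ for all $q$ outside a set of natural density zero.
\end{enumerate}
In particular, $G(q)=q^{1/2+o(1)}$ along a set of density one.
\end{thmB}

We next consider fibered 3-manifolds. Translation lengths of the monodromies in a fibered cone have been estimated up to multiplicative constants in \cite{KS19,BSW18,BKSW19}. The following gives a cone on which they can be written down exactly.

\begin{thmC}
There are a closed hyperbolic 3-manifold $M$ and linearly independent classes $\alpha,\beta\in H^1(M;\Z)$ with the following property. For all coprime positive integers $a\ne b$, the class $a\alpha+b\beta$ lies in one and the same fibered cone, its fiber has genus $a+b+1$, and its monodromy $f_{a,b}$ satisfies
$$\el(f_{a,b})=\frac1{ab}.$$
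\end{thmC}

All three theorems come from one formula, Theorem \ref{thm:formula}. It applies to products of high powers of pseudo-Anosov maps on subsurfaces, possibly composed with a symmetry, and it expresses $\el$ through the cycles of a finite directed graph. Such products were studied by Clay--Leininger--Mangahas \cite{CLM12} and Koberda \cite{Kob12}. We use the partial order on syllables from \cite{CLM12}, and Lemma \ref{lem:propagation} is a version of their argument with the Behrstock inequality. Two further ideas have precedents. Strenner \cite{Str18} computed translation lengths on the arc complex, in the fully punctured case, from averages over cycles in a weighted graph and from Frobenius numbers. Baik--Kin--Shin--Wu \cite{BKSW19} bounded $\el$ from below by writing integers as sums of the lengths of a few cycles.

What makes our formula exact is that each subsurface is required to contain a curve which misses all the others. The translates of these curves form explicit paths in the curve complex, and we show that no other path advances faster.

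For positive functions $A$ and $B$, we write $A\asymp B$ when the ratio $A/B$ stays between two positive constants.

\section{Periodic words in overlapping subsurfaces}\label{section:formula}

\subsection{Subsurface projections}\label{sec:projections}

Let $S$ be a closed oriented surface. A \textit{curve} is an isotopy class of essential simple closed curves, and we regard a curve as disjoint from itself. All homeomorphisms preserve orientation. In this paper a \textit{subsurface} is a compact, connected, proper subsurface $Y\subset S$ of genus at least $2$ whose boundary components are essential in $S$. A homeomorphism $\psi$ is \textit{supported in} $Y$ if it is the identity outside the interior of $Y$. In that case we write $\ell_Y(\psi)$ for its asymptotic translation length on $\C(Y)$. Note that $\psi$ moves every vertex of $\C(Y)$ by at least $\ell_Y(\psi)$.

A curve or multicurve $x$ \textit{cuts} $Y$ if it cannot be isotoped off $Y$; otherwise it \textit{misses} $Y$. If $x$ cuts $Y$, its subsurface projection $\pi_Y(x)$ is a nonempty set of vertices of $\C(Y)$. For $x$ and $y$ that both cut $Y$ we put
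$$d_Y(x,y)=\diam_{\C(Y)}\bigl(\pi_Y(x)\cup\pi_Y(y)\bigr).$$
This function satisfies the triangle inequality. Two subsurfaces \textit{overlap} if the boundary of each cuts the other. We need the following facts.

\begin{itemize}
\item[(P1)] If $x$ and $y$ are disjoint and both cut $Y$, then $d_Y(x,y)\le3$. See \cite[Section 2]{MM00}.
\item[(P2)] Projections are natural under homeomorphisms. In particular, if $\psi$ is supported in a subsurface disjoint from $Y$, then $\psi x$ cuts $Y$ if and only if $x$ does, and $\pi_Y(\psi x)=\pi_Y(x)$.
\item[(P3)] There is a universal constant $B_0\ge3$ such that, if $Y$ and $Z$ overlap and the curve $x$ cuts both, then
$$\min\{d_Y(x,\partial Z),\,d_Z(x,\partial Y)\}\le B_0 .$$
\end{itemize}

Property (P3) is the Behrstock inequality \cite{Beh06}. The independence of $B_0$ from the surface is due to Leininger; see \cite[Lemma 2.5]{Man10}. We fix the universal constants
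$$B=B_0+3,\qquad K=2B+7 .$$

\subsection{The exact formula}\label{sec:statement}

Let $\Lambda$ be a finite connected simple graph with vertex set $V$, where $|V|\ge2$.

\begin{defn}\label{def:system}
A \textit{$\Lambda$-system} on $S$ consists of subsurfaces $Y_v$ and curves $\delta_v$, for $v\in V$, with the following properties.
\begin{itemize}
\item[(S1)] If $v$ and $w$ are adjacent, then $Y_v$ and $Y_w$ overlap. If they are distinct and not adjacent, then $Y_v$ and $Y_w$ are disjoint.
\item[(S2)] Every curve on $S$ cuts some $Y_v$.
\item[(S3)] The curve $\delta_v$ is a vertex of $\C(Y_v)$, and it misses $Y_w$ for all $w\ne v$.
\end{itemize}
\end{defn}

By (S3), the curves $\delta_v$ are pairwise disjoint, and $\delta_v$ is fixed by every homeomorphism supported in $Y_w$ with $w\neq v$. If a curve $x$ cuts $Y_v$, we set
$$|x|_v=d_{Y_v}(x,\delta_v).$$

\begin{lem}\label{lem:local}
Suppose that the curve $x$ cuts $Y_v$.
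\begin{enumerate}
\item If $|x|_v>B$ and $w$ is adjacent to $v$, then $x$ cuts $Y_w$ and $|x|_w\le B$.
\item If $|x|_v\le B+3$ and $\psi$ is supported in $Y_v$ with $\ell_{Y_v}(\psi)\ge K$, then $\psi^{-1}x$ cuts $Y_v$ and $|\psi^{-1}x|_v>B+3$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The curve $\delta_v$ is disjoint from $\partial Y_w$, so (P1) gives $d_{Y_v}(x,\partial Y_w)>B-3=B_0$. By (P1) again, $x$ intersects $\partial Y_w$, and therefore it cuts $Y_w$. Now (P3) gives $d_{Y_w}(x,\partial Y_v)\le B_0$. Since $\delta_w$ is disjoint from $\partial Y_v$, we get $|x|_w\le B_0+3=B$.

(2) We have
$$|\psi^{-1}x|_v=d_{Y_v}(x,\psi\delta_v)\ge d_{Y_v}(\delta_v,\psi\delta_v)-|x|_v\ge K-B-3=B+4 .\qedhere$$
\end{proof}

We now describe the mapping classes to which the formula applies. Integers that index the letters of a word will be called \textit{times}.

\begin{defn}\label{def:word}
A \textit{periodic word} of period $m\ge1$ in a $\Lambda$-system consists of a function $v\colon\Z\to V$, homeomorphisms $\psi_t$ for $t\in\Z$, a homeomorphism $\rho$, and an automorphism $\sigma$ of $\Lambda$, such that the following hold.
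\begin{itemize}
\item[(W1)] The function $v$ is onto. If $t<s$ and $v(t)=v(s)$, then $v(u)$ is adjacent to $v(t)$ for some $u$ with $t<u<s$.
\item[(W2)] The map $\psi_t$ is supported in $Y_{v(t)}$, and $\ell_{Y_{v(t)}}(\psi_t)\ge K$.
\item[(W3)] For all $w\in V$ and $t\in\Z$ we have $\rho(Y_w)=Y_{\sigma(w)}$, $\rho(\delta_w)=\delta_{\sigma(w)}$, $v(t+m)=\sigma(v(t))$ and $\psi_{t+m}=\rho\psi_t\rho^{-1}$.
\end{itemize}
The mapping class of the word is $f=\psi_1\psi_2\cdots\psi_m\,\rho$.
\end{defn}

We abbreviate $Y_{v(t)}$, $\delta_{v(t)}$ and $|x|_{v(t)}$ to $Y_t$, $\delta_t$ and $|x|_t$.

Let $\prec$ be the partial order on $\Z$ generated by the relations $t\prec s$, where $t<s$ and $v(t)$ is adjacent to $v(s)$. By (W1), we also have $t\prec s$ whenever $t<s$ and $v(t)=v(s)$. Consequently
\begin{equation}\label{eq:disjoint}
t<s\ \text{ and }\ t\not\prec s\quad\Longrightarrow\quad Y_t\cap Y_s=\emptyset .
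\end{equation}

The function $v$ is periodic and onto, so there is $R$ such that it takes every value on any $R$ consecutive times. Any two vertices of $\Lambda$ are joined by a walk with at least one and at most $|V|$ edges. Following such a walk, we see that
\begin{equation}\label{eq:far}
s-t\ge R|V|\quad\Longrightarrow\quad t\prec s .
\end{equation}

For a time $s$, let $s^-$ be the largest time less than $s$ with $v(s^-)=v(s)$. We say that there is a \textit{step} from $t$ to $s$, and write $t\to s$, if
$$t<s\quad\text{and}\quad t\not\preceq s^- .$$
Steps are invariant under translation by $m$, and $t\to t+1$ is always a step. By \eqref{eq:far}, every step satisfies $s-t\le E$, where $E=R(|V|+1)$. A \textit{cycle} is a sequence
$$t_0\to t_1\to\dots\to t_k=t_0+jm$$
with positive integers $k$ and $j$. Its \textit{ratio} is $k/j$.

Thus cycles correspond to closed walks in a finite directed graph with vertex set $\Z/m\Z$, which has one edge for each translation class of steps. A closed walk decomposes into simple closed walks, and there are only finitely many of these. Hence there is a cycle of least ratio. We denote this ratio by $\kappa$.

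\begin{thm}\label{thm:formula}
The mapping class $f$ of a periodic word is pseudo-Anosov, and $\el(f)=\kappa$.
\end{thm}

Note that $\kappa$ depends only on $\Lambda$, $m$ and the function $v$, and not on the maps $\psi_t$.

We prepare for the proof with two observations. Define $\Psi_t$ for all $t\in\Z$ by $\Psi_0=\mathrm{id}$ and $\Psi_t=\Psi_{t-1}\psi_t$. Using (W3) and induction in both directions from $t=0$, we obtain
\begin{equation}\label{eq:equivariance}
\Psi_{t+m}\,\rho=f\,\Psi_t .
\end{equation}

\begin{lem}\label{lem:split}
Let $t$ be a time and let $J$ be a finite interval of times. Then
$$\prod_{u\in J}\psi_u=\Phi'\Phi'',\qquad\text{where}\quad \Phi'=\prod_{u\in J,\ t\not\preceq u}\psi_u,\quad \Phi''=\prod_{u\in J,\ t\preceq u}\psi_u ,$$
and all products are taken in increasing order of $u$.
\end{lem}

\begin{proof}
Suppose that $u<u'$, $t\preceq u$ and $t\not\preceq u'$. Then $u\not\prec u'$, so $\psi_u$ and $\psi_{u'}$ commute by \eqref{eq:disjoint}. Hence the factors of $\Phi'$ can be moved to the left.
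\end{proof}

\subsection{The upper bound}\label{sec:upper}

Put $\gamma_t=\Psi_{t-1}\delta_t$. By \eqref{eq:equivariance} we have $\gamma_{t+m}=f\gamma_t$.

\begin{lem}\label{lem:upper}
If $t\to s$, then $\gamma_t$ and $\gamma_s$ are disjoint.
\end{lem}

\begin{proof}
Every $\psi_u$ with $s^-<u<s$ fixes $\delta_s$. Hence $\gamma_s=\Psi_r\delta_s$ for $r=\max\{s^-,t-1\}$. Apply Lemma \ref{lem:split} to the time $t$ and the interval $J=[t,r]$, which may be empty. This gives $\Psi_r=\Psi_{t-1}\Phi'\Phi''$.

If $\psi_u$ is a factor of $\Phi'$, then $u>t$ and $t\not\prec u$, so $v(u)\ne v(t)$. Thus $\Phi'$ fixes $\delta_t$. If $\psi_u$ is a factor of $\Phi''$, then $t\preceq u$ and $u\le s^-$. Here $v(u)=v(s)$ would imply $t\preceq u\preceq s^-$, which is excluded because $t\to s$. Thus $\Phi''$ fixes $\delta_s$. Therefore
$$\gamma_t=\Psi_{t-1}\Phi'\delta_t\quad\text{and}\quad\gamma_s=\Psi_{t-1}\Phi'\delta_s ,$$
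and these curves are disjoint since $\delta_t$ and $\delta_s$ are.
\end{proof}

\subsection{The lower bound}\label{sec:lower}

For a curve $x$ we write $x_t=\Psi_t^{-1}x$, so that $x_t=\psi_t^{-1}x_{t-1}$. Define
$$\A(x)=\{t\in\Z:\ x_t\text{ cuts }Y_t\text{ and }|x_t|_t>B+3\}.$$
One may think of $\A(x)$ as the set of letters that lie ahead of $x$. By \eqref{eq:equivariance} we have $(fx)_{t+m}=\rho x_t$, and so
\begin{equation}\label{eq:shift}
\A(fx)=\A(x)+m .
\end{equation}

\begin{lem}\label{lem:propagation}
Suppose that $x_t$ cuts $Y_t$ and $|x_t|_t>B$. If $t\prec s$, then $x_{s-1}$ cuts $Y_s$, $|x_{s-1}|_s\le B$, and $s\in\A(x)$.
\end{lem}

\begin{proof}
The last assertion follows from the first two by Lemma \ref{lem:local}(2). We argue by induction on $s$. Let $r$ be the largest time less than $s$ such that $t\preceq r$ and $v(r)$ is adjacent to $v(s)$. It exists because $t\prec s$. The curve $x_r$ cuts $Y_r$ and $|x_r|_r>B$, by the hypothesis if $r=t$ and by induction otherwise.

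Apply Lemma \ref{lem:split} to the time $t$ and the interval $J=[r+1,s-1]$. We get
$$x_{s-1}=(\Phi'')^{-1}(\Phi')^{-1}x_r .$$

Let $\psi_u$ be a factor of $\Phi'$. Since $t\preceq r$ and $t\not\preceq u$, we have $r\not\prec u$. So $Y_u$ is disjoint from $Y_r$ by \eqref{eq:disjoint}. By (P2), the curve $y=(\Phi')^{-1}x_r$ cuts $Y_r$ and $|y|_r>B$. By Lemma \ref{lem:local}(1), it cuts $Y_s$ and $|y|_s\le B$.

Now let $\psi_u$ be a factor of $\Phi''$, so that $t\prec u$ and $r<u<s$. By the choice of $r$, the vertex $v(u)$ is not adjacent to $v(s)$. It is not equal to $v(s)$ either. Otherwise (W1) would give a time $u'$ between $u$ and $s$ with $v(u')$ adjacent to $v(u)=v(s)$, and then $t\prec u\prec u'$ would contradict the choice of $r$. Hence $Y_u$ is disjoint from $Y_s$. By (P2), the curve $x_{s-1}=(\Phi'')^{-1}y$ cuts $Y_s$ and $|x_{s-1}|_s=|y|_s\le B$.
\end{proof}

The next proposition is the key point. It says that crossing an arbitrary edge of the curve complex gains no more than a single step.

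\begin{prop}\label{prop:step}
Let $x$ and $y$ be disjoint curves and let $t\in\A(x)$. Then there is $s\in\A(y)$ with $t\to s$.
\end{prop}

\begin{proof}
Note that $x_u$ and $y_u$ are disjoint for all $u$. We distinguish two cases.

\smallskip
\textbf{Case 1.} \textit{The curve $y_t$ cuts $Y_t$.}

By (P1) we have $|y_t|_t>B$. Let $s$ be the first time after $t$ such that $v(s)$ is adjacent to $v(t)$. Then $t\prec s$, so $s\in\A(y)$ by Lemma \ref{lem:propagation}. The vertex $v(s)$ does not occur at the times $t,\dots,s-1$. Hence $s^-<t$, and $t\to s$.

\smallskip
\textbf{Case 2.} \textit{The curve $y_t$ misses $Y_t$.}

If $y_{u-1}$ misses $Y_u$, then $y_u=y_{u-1}$. Suppose that this happens for all $u$ with $t\preceq u$. Then by \eqref{eq:far} the sequence $y_u$ is eventually constant, and its final value misses every $Y_v$. This contradicts (S2). So there is a least time $s$ such that $t\preceq s$ and $y_{s-1}$ cuts $Y_s$. We have $s\ne t$, because $y_{t-1}=\psi_ty_t=y_t$ misses $Y_t$.

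By Lemma \ref{lem:propagation} applied to $x$, the curve $x_{s-1}$ cuts $Y_s$ and $|x_{s-1}|_s\le B$. Then $|y_{s-1}|_s\le B+3$ by (P1), and $s\in\A(y)$ by Lemma \ref{lem:local}(2).

It remains to show that $t\not\preceq s^-$. Put $r=s^-$, so that $Y_r=Y_s$, and suppose that $t\preceq r$. By the minimality of $s$, the curve $y_{r-1}$ misses $Y_s$. Consider a time $u$ with $r\le u<s$. If $t\preceq u$, then $y_u=y_{u-1}$, again by the minimality of $s$. If $t\not\preceq u$, then $r<u$ and $r\not\prec u$, so $Y_u$ is disjoint from $Y_s$ by \eqref{eq:disjoint}. In both cases $y_u$ misses $Y_s$ provided that $y_{u-1}$ does. By induction $y_{s-1}$ misses $Y_s$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Take a cycle $t_0\to\dots\to t_k=t_0+jm$ of ratio $\kappa$. By Lemma \ref{lem:upper} we have $d_\C(\gamma_{t_0},f^j\gamma_{t_0})\le k$. Hence $\el(f)\le k/j=\kappa$. We prove the reverse inequality in three parts.

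First, every sequence of steps $t_0\to\dots\to t_k$ satisfies
\begin{equation}\label{eq:speed}
t_k-t_0\le \frac{mk}{\kappa}+mE .
\end{equation}
Indeed, if two of the times are congruent modulo $m$, we remove the cycle between them and translate the rest of the sequence back. A removed cycle with $k'$ steps accounts for at most $mk'/\kappa$ of the difference $t_k-t_0$. When no cycle is left, fewer than $m$ steps remain, and each accounts for at most $E$.

Second, let $x=\delta_{v(1)}$. We claim that $\A(x)$ contains $1$ and is bounded below. Since $x_0=x$ and $|x|_1=0$, Lemma \ref{lem:local}(2) gives $1\in\A(x)$. Let $r=1^-$. The maps $\psi_u$ with $r<u\le0$ fix $x$, so $x_r=x=\delta_r$ and $r\notin\A(x)$. By Lemma \ref{lem:propagation}, no $t\in\A(x)$ satisfies $t\prec r$. The claim follows from \eqref{eq:far}.

Finally, let $N\ge1$ and $k=d_\C(x,f^Nx)$. Applying Proposition \ref{prop:step} along a geodesic from $x$ to $f^Nx$, we obtain steps
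$$1=t_0\to t_1\to\dots\to t_k\in\A(f^Nx).$$
By \eqref{eq:shift} we have $t_k\ge Nm+\min\A(x)$. Together with \eqref{eq:speed}, this gives $k\ge\kappa N-C$ for a constant $C$ independent of $N$. Hence $\el(f)\ge\kappa$.

Periodic and reducible mapping classes have translation length zero. As $\kappa>0$, the class $f$ is pseudo-Anosov.
\end{proof}

\section{Applications of the exact formula}\label{section:applications}

\subsection{Surfaces built from graphs}\label{sec:graphs}

Let $\Lambda$ be as in Section \ref{sec:statement}. For each vertex $v$, take a compact connected oriented surface $P_v$, not a disk, with one boundary component for each edge at $v$. For each edge $e$, take a compact connected oriented surface $Q_e$ of positive genus with two boundary components. Glue $Q_e$ to $P_v$ and $P_w$ when $e=\{v,w\}$. We call the surfaces $P_v$ and $Q_e$ \textit{pieces}, and their boundary components \textit{seams}. The result is a closed oriented surface $S$, whose genus is the first Betti number of $\Lambda$ plus the sum of the genera of the pieces. Set
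$$Y_v=P_v\cup\bigcup_{e\ni v}Q_e ,$$
and let $\delta_v$ be any component of $\partial P_v$.

\begin{lem}\label{lem:graphsystem}
The subsurfaces $Y_v$ and the curves $\delta_v$ form a $\Lambda$-system on $S$.
\end{lem}

\begin{proof}
No piece is a disk, so all seams are essential. If $v$ has degree one, then $P_v$ has positive genus. Otherwise $Y_v$ contains at least two pieces $Q_e$. In both cases each component of $\partial P_v$ separates $Y_v$ into two parts of positive genus. So $Y_v$ has genus at least $2$, and each component of $\partial P_v$ is a vertex of $\C(Y_v)$.

If $e=\{v,w\}$, then the seam $Q_e\cap P_w$ is a component of $\partial Y_v$ which cuts $Y_w$. By symmetry, $Y_v$ and $Y_w$ overlap. Distinct nonadjacent vertices give disjoint subsurfaces. This proves (S1). The curve $\delta_v$ does not meet the interior of $Y_w$ for $w\ne v$, which proves (S3).

A curve which is isotopic to a seam, or which intersects one, cuts the subsurface $Y_v$ for which that seam lies in $\partial P_v$. Any other curve is a nonperipheral curve in some piece, and it cuts each $Y_v$ containing that piece. This proves (S2).
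\end{proof}

\subsection{Rational numbers in the Torelli group}\label{sec:torelli}

We first let $\Lambda$ be a path.

\begin{prop}\label{prop:path}
Let $\Lambda$ be the path with vertices $1,\dots,L$ in this order, where $L\ge2$, and consider any $\Lambda$-system. If $\psi_i$ is supported in $Y_i$ and $\ell_{Y_i}(\psi_i)\ge K$ for each $i$, then
$$\el(\psi_1\psi_2\cdots\psi_L)=\frac2{L-1}.$$
\end{prop}

\begin{proof}
Write $(i,k)$ for the time $i+kL$, where $1\le i\le L$ and $k\in\Z$. Setting $v(i,k)=i$ and $\psi_{(i,k)}=\psi_i$, we get a periodic word of period $L$ with $\rho=\mathrm{id}$. Define
$$\eta(i,k)=i+2k .$$
Let $t=(i,k)$ and $s=(i',k')$. The difference $\eta(s)-\eta(t)$ has the parity of $i-i'$. When $|i-i'|=1$, we have $t<s$ if and only if $\eta(s)-\eta(t)\ge1$. It follows that, in general,
$$t\preceq s\iff\eta(s)-\eta(t)\ge|i-i'| .$$
Indeed, the implication from left to right is the triangle inequality. For the converse, follow a walk in $\Lambda$ from $i$ to $i'$ with exactly $\eta(s)-\eta(t)$ edges, and raise $\eta$ by one along each edge.

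Since $\eta(s^-)=\eta(s)-2$, parity now shows that
$$t\to s\iff t<s\ \text{ and }\ \eta(s)-\eta(t)\le|i-i'| .$$
So a step raises $\eta$ by at most $L-1$, while translation by $L$ raises it by $2$. Every cycle therefore has ratio at least $2/(L-1)$. This ratio is attained by the cycle
$$(1,0)\to(L,0)\to(1,L-1).$$
The proposition follows from Theorem \ref{thm:formula}.
\end{proof}

To place the product in a given normal subgroup, we use the following consequence of a theorem of Ivanov. For a subsurface $Y$, we regard its interior $Y^\circ$ as a punctured surface, with pure mapping class group $\PMod(Y^\circ)$.

\begin{lem}\label{lem:normal}
Let $H$ be a normal subgroup of $\Mod(S)$ and let $Y$ be a subsurface. Let $H_Y$ be the subgroup of $\PMod(Y^\circ)$ induced by the homeomorphisms that are supported in $Y$ and represent elements of $H$. If $H_Y$ is infinite, then some element of $H$ has a representative $\psi$ supported in $Y$ with $\ell_Y(\psi)\ge K$.
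\end{lem}

\begin{proof}
Every element of $\PMod(Y^\circ)$ is induced by a homeomorphism supported in $Y$. So $H_Y$ is normal in $\PMod(Y^\circ)$. An infinite normal subgroup of $\PMod(Y^\circ)$ is irreducible and contains a pseudo-Anosov element \cite[Chapter 7]{Iva92}. This element has positive translation length on $\C(Y)$ by \cite{MM99}, and we take a power of it.
\end{proof}

\begin{thm}\label{thm:realization}
Let $p$ and $q$ be positive integers and let $g\ge 2q+2$. Then there is a pseudo-Anosov $f\in\Mod(S_g)$ with $\el(f)=p/q$. Moreover, $f$ can be chosen in any given term of the lower central series of $\I_g$, and hence in any given term of the Johnson filtration.
\end{thm}

\begin{proof}
Let $H$ be the $k$th term of the lower central series of $\I_g$. It is normal in $\Mod(S_g)$, and it is contained in the $k$th term of the Johnson filtration, where $\I_g$ is counted as the first term of both.

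Let $\Lambda$ be the path with $L=2q+1$ vertices. In the construction of Section \ref{sec:graphs}, take $P_1$ of genus $g-L\ge1$, take $P_L$ and all the pieces $Q_e$ of genus one, and let the other pieces $P_i$ be annuli. The resulting surface has genus $(g-L)+1+(L-1)=g$.

Since $\Lambda$ is a tree, each $\delta_i$ separates $S_g$. Let $\delta_i'$ be an image of $\delta_i$, under a homeomorphism supported in $Y_i$, that intersects $\delta_i$. Both curves are separating, so the Dehn twists about them lie in $\I_g$, and their intersection number is at least $2$. By \cite[Theorem 3.14]{FM12}, the two twists generate a free subgroup of rank two in $\PMod(Y_i^\circ)$. The $k$th term of the lower central series of this free group is infinite and is contained in $H_{Y_i}$.

By Lemma \ref{lem:normal}, we can choose $\psi_i$ supported in $Y_i$, representing an element of $H$, with $\ell_{Y_i}(\psi_i)\ge K$. Proposition \ref{prop:path} gives $\el(\psi_1\cdots\psi_L)=1/q$. Thus $f=(\psi_1\cdots\psi_L)^p$ is as required.
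\end{proof}

Combining this with Theorem \ref{thm:bowditch}, we obtain the answer to the realization problem.

\begin{cor}\label{cor:allrationals}
We have $\bigcup_{g\ge2}\Spec(\Mod(S_g))=\Q_{>0}$.
\end{cor}

\begin{remark}
The same proof applies to other normal subgroups. Suppose that a normal subgroup $H$ of $\Mod(S_g)$ contains a nontrivial element supported in a surface $X\subset S_g$ of genus $h\ge 1$ with one boundary component. Then $p/q\in\Spec(H)$ whenever $g\ge(2q+2)h$. To see this, give each of the $2q+2$ pieces of positive genus in the proof above genus at least $h$. Then each $Y_i$ contains a translate of $X$ whose complement in $Y_i$ has positive genus. The group $\Mod(X)$ is torsion-free and embeds in $\PMod(Y_i^\circ)$; see \cite[Theorem 3.18 and Corollary 7.3]{FM12}. So $H_{Y_i}$ is infinite.
\end{remark}

\subsection{The least genus}\label{sec:genus}

We now use a nontrivial symmetry $\rho$. Let $a$ and $b$ be distinct coprime positive integers, and let
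$$\Sigma=\{ia+jb: i,j\in\Z_{\ge0}\}.$$
By Sylvester's formula, the largest integer outside $\Sigma$ is $ab-a-b$. Fix $c\in\Sigma$ and put $n=a+b+c$. Let $\Lambda(a,b,c)$ be the simple graph with vertex set $\Z/n\Z$ in which $v$ is adjacent to $v\pm a$ and $v\pm b$. It is connected and regular, of degree between $2$ and $4$.

\begin{prop}\label{prop:circulant}
Consider a $\Lambda(a,b,c)$-system and a homeomorphism $\rho$ such that $\rho(Y_v)=Y_{v+1}$ and $\rho(\delta_v)=\delta_{v+1}$ for all $v$. If $\psi$ is supported in $Y_1$ and $\ell_{Y_1}(\psi)\ge K$, then
$$\el(\psi\rho)=\frac1{ab+c}.$$
Such data exist on a closed surface of genus at most $3(a+b+c)+1$.
\end{prop}

\begin{proof}
Put $v(t)=t \bmod n$ and $\psi_t=\rho^{t-1}\psi\rho^{1-t}$. This is a periodic word of period one with mapping class $\psi\rho$. Condition (W1) holds because $t<t+a<t+n$.

Suppose that $t<s$ and that $v(t)$ is adjacent to $v(s)$. Then $s-t$ is the sum of a nonnegative multiple of $n$ and one of the numbers
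$$a,\qquad b,\qquad n-a=b+c,\qquad n-b=a+c .$$
All such sums lie in $\Sigma$, and the differences $a$ and $b$ do occur. Hence $t\preceq s$ if and only if $s-t\in\Sigma$. As $s^-=s-n$, we have $t\to s$ if and only if $s>t$ and $s-t-n\notin\Sigma$. The longest step therefore has
$$s-t=(ab-a-b)+n=ab+c .$$
Since the period is one, this step is itself a cycle, and $\kappa=1/(ab+c)$. Theorem \ref{thm:formula} gives the first assertion.

For the second, apply Section \ref{sec:graphs} with all $P_v$ planar and all $Q_e$ of genus one. Let $\delta_v$ be the component of $\partial P_v$ corresponding to the edge $\{v,v+a\}$. To define $\rho$, map each seam to the corresponding seam under the automorphism $v\mapsto v+1$, respecting the boundary orientations of the pieces $P_v$, and extend over each piece. If the graph has $\epsilon\le2n$ edges, then the genus is $(\epsilon-n+1)+\epsilon\le3n+1$.
\end{proof}

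It remains to write a given integer $q$ as $ab+c$ with $a+b+c$ small.

\begin{lem}\label{lem:arithmetic}
Let $a$ be a prime that does not divide $q$. Suppose that $a+1$ divides $q+i$ for an integer $i$ with $0\le i<q/(a+1)$. Then
$$G(q)\le 3(i+1)a+\frac{6q}{a+1}+1 .$$
\end{lem}

\begin{proof}
Put $b=(q+i)/(a+1)-i$. This is an integer with $0<b\le q/(a+1)$, and
$$q=ab+(b+ia).$$
In particular $b\equiv q\pmod a$, so $a$ and $b$ are distinct and coprime. Apply Proposition \ref{prop:circulant} with $c=b+ia$.
\end{proof}

\begin{thm}\label{thm:genus}
There is a constant $C$ which satisfies the following.
\begin{enumerate}
\item We have $G(q)\le Cq^{2/3}$ for every $q\ge1$.
\item We have $G(q)\le C\sqrt q\,(\log q)^2$ for all $q$ outside a set of natural density zero.
\end{enumerate}
In particular, $G(q)=q^{1/2+o(1)}$ along a set of density one.
\end{thm}

\begin{proof}
(1) By Theorem \ref{thm:realization} we may assume that $q$ is large. By Bertrand's postulate there are three primes in $(q^{1/3},8q^{1/3}]$. Their product exceeds $q$, so one of them, say $a$, does not divide $q$. Choose $i$ with $0\le i\le a$ such that $a+1$ divides $q+i$. Since $q$ is large, we have $i<q/(a+1)$. Lemma \ref{lem:arithmetic} gives $G(q)=O(q^{2/3})$.

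(2) We show by a second moment estimate that $i$ can usually be taken much smaller. Let $X$ be a large integer, and set
$$\lambda=\log X,\qquad W=\sqrt X/\lambda^2,\qquad I=\lceil\lambda^4\rceil .$$
Let $\mathcal U$ be the set of numbers $a+1$, where $a$ is a prime in $(W,2W]$. For $u\in\mathcal U$, let $\mathcal E_u$ be the set of integers $q$ such that $u$ divides $q+i$ for some $i$ with $0\le i<I$. As $I<u$, this is a union of exactly $I$ residue classes modulo $u$. Put
$$\nu(q)=\#\{u\in\mathcal U: q\in\mathcal E_u\},\qquad \mu=\sum_{u\in\mathcal U}\frac Iu .$$
The prime number theorem gives $|\mathcal U|\asymp W/\lambda$ and $\mu\asymp\lambda^3$. Below, sums over $q$ run over the $X$ integers in $(X,2X]$. Counting in each residue class, we get
\begin{equation}\label{eq:first}
\sum_q\nu(q)\ge X\mu-I|\mathcal U| .
\end{equation}

Let $u,u'\in\mathcal U$, not necessarily distinct, and let $d=\gcd(u,u')$. By the Chinese remainder theorem, $\mathcal E_u\cap\mathcal E_{u'}$ consists of one residue class modulo $uu'/d$ for each pair $(i,i')$ with $0\le i,i'<I$ and $i\equiv i'\pmod d$. There are at most $\min\{I^2,\,I(I/d+1)\}$ such pairs. Hence this intersection contains at most
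$$X\,\frac{I^2+Id}{uu'}+I^2$$
integers of $(X,2X]$. Moreover,
$$\sum_{u,u'\in\mathcal U}\gcd(u,u')\le\sum_{d\le3W}d\Bigl(\frac{3W}d\Bigr)^2=O(W^2\lambda).$$
Summing over $u$ and $u'$, we obtain
\begin{equation}\label{eq:second}
\sum_q\nu(q)^2\le X\mu^2+O(XI\lambda)+I^2|\mathcal U|^2=X\mu^2+O(X\lambda^5).
\end{equation}

By \eqref{eq:first} and \eqref{eq:second} we have $\sum_q(\nu(q)-\mu)^2=O(X\lambda^5)$. Since $\mu^2\asymp\lambda^6$, all but $O(X/\lambda)$ of the integers $q\in(X,2X]$ satisfy $\nu(q)\ge\mu/2\ge3$.

Fix such a $q$. At most two primes larger than $W$ divide $q$, because $W^3>2X$. So there are a prime $a\in(W,2W]$ not dividing $q$ and an integer $0\le i<I$ such that $a+1$ divides $q+i$. As $I<q/(a+1)$, Lemma \ref{lem:arithmetic} gives
$$G(q)=O(IW+X/W)=O\bigl(\sqrt q\,(\log q)^2\bigr).$$
Letting $X$ run over the powers of $2$ proves (2). The last assertion follows from (2) and the lower bound $G(q)\ge c\sqrt q$ of \cite{GT11}.
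\end{proof}

\section{Exact translation lengths in a fibered cone}\label{section:cone}

When $c=0$, the graph $\Lambda(a,b,c)$ is a cycle of length $a+b$. In this section we show that the corresponding mapping classes can be chosen so that they all have the same mapping torus.

\subsection{Construction of the manifold}\label{sec:manifold}

Let $\widetilde S$ be the infinite surface made of annuli $P_e$ and two-holed tori $Q_e$, for $e\in\Z$, where $Q_e$ joins $P_e$ to $P_{e+1}$. Let $h$ be a homeomorphism of $\widetilde S$ that raises the index of every piece by one. Put
$$\widetilde Y_e=Q_{e-1}\cup P_e\cup Q_e,\qquad\widetilde\delta_e=P_e\cap Q_e .$$
Fix a homeomorphism $\varphi_0$, supported in $\widetilde Y_0$ and equal to the identity near its boundary, whose translation length on $\C(\widetilde Y_0)$ is at least $K$. Let $\varphi_e=h^e\varphi_0h^{-e}$.

For coprime positive integers $a$ and $b$, let $\Z^2$ act on $\widetilde S\times\R$ by
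$$(i,j)\cdot(z,\tau)=(h^{i-j}z,\ \tau+ai+bj).$$
This action permutes the surfaces
$$Z_{i,j}=\widetilde Y_{i-j}\times\{ai+bj\}.$$
They are pairwise disjoint: if two of them lie at the same height, then their indices $i-j$ differ by a nonzero multiple of $a+b\ge2$. Cut $\widetilde S\times\R$ along each $Z_{i,j}$, and glue the point $z$ on the lower side to the point $\varphi_{i-j}^{-1}(z)$ on the upper side. We obtain a connected oriented 3-manifold $\widetilde M_{a,b}$, on which $\Z^2$ acts freely, properly and cocompactly.

\begin{lem}\label{lem:same}
There is a $\Z^2$-equivariant homeomorphism $\widetilde M_{1,1}\to\widetilde M_{a,b}$.
\end{lem}

\begin{proof}
Fix $e\in\Z$ and consider the pairs $(i,j)$ with $i-j\in\{e,e+1\}$. Their sums $i+j$ run through $\Z$ exactly once. When the sum goes up by one, either $i$ or $j$ goes up by one, so $ai+bj$ goes up by $a$ or $b$. Hence there is an increasing homeomorphism $L_e$ of $\R$, affine between consecutive integers, with $L_e(i+j)=ai+bj$ for all these pairs. For all $(i,j)\in\Z^2$ we have
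$$L_{e+i-j}(\tau+i+j)=L_e(\tau)+ai+bj .$$

Choose an $h$-invariant continuous function $\theta\colon\bigcup_eP_e\to[0,1]$ which equals $0$ on $P_e\cap Q_{e-1}$ and $1$ on $P_e\cap Q_e$. Define a homeomorphism $\Theta$ of $\widetilde S\times\R$ by
$$\Theta(z,\tau)=\begin{cases}\bigl(z,\ L_e(\tau)\bigr)&\text{if }z\in Q_e,\\ \bigl(z,\ (1-\theta(z))L_{e-1}(\tau)+\theta(z)L_e(\tau)\bigr)&\text{if }z\in P_e .\end{cases}$$
It conjugates the action for $(1,1)$ to the action for $(a,b)$. If $i-j=e$, then both $L_{e-1}$ and $L_e$ take $i+j$ to $ai+bj$. So $\Theta$ maps $\widetilde Y_e\times\{i+j\}$ to $\widetilde Y_e\times\{ai+bj\}$ by the identity on the first factor, and it preserves the two sides. Thus $\Theta$ is compatible with the gluings.
\end{proof}

\subsection{The translation lengths of the monodromies}\label{sec:monodromies}

Let $M=\widetilde M_{1,1}/\Z^2$. Let $\alpha,\beta\in H^1(M;\Z)$ be the two coordinates of the surjection $\pi_1(M)\to\Z^2$.

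\begin{thm}\label{thm:cone}
The manifold $M$ is closed and hyperbolic. For all coprime positive integers $a\ne b$, the class $a\alpha+b\beta$ lies in one and the same fibered cone, its fiber has genus $a+b+1$, and its monodromy $f_{a,b}$ satisfies $\el(f_{a,b})=1/(ab)$.
\end{thm}

\begin{proof}
Let $a$ and $b$ be any coprime positive integers. By Lemma \ref{lem:same}, we may identify $M$ with $\widetilde M_{a,b}/\Z^2$. The coordinate $\tau$ then gives a map $M\to\R/\Z$ which represents $a\alpha+b\beta$.

Put $n=a+b$. Choose $(i_0,j_0)$ with $ai_0+bj_0=1$, and let $k=i_0-j_0$. Then $ka\equiv1\pmod n$. The group $\Z^2$ has the basis $(b,-a)$, $(i_0,j_0)$. These two elements act by
$$(z,\tau)\mapsto(h^nz,\tau)\quad\text{and}\quad(z,\tau)\mapsto(h^kz,\tau+1).$$
Let $S=\widetilde S/\langle h^n\rangle$, a closed surface of genus $n+1$. Let $\rho$ be the homeomorphism of $S$ induced by $h^k$. Let $\psi$ be the homeomorphism induced by $\varphi_k$ on the image of $\widetilde Y_k$, extended by the identity.

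The quotient of $\widetilde M_{a,b}$ by the first basis element is obtained from $S\times\R$ by cutting and regluing along the integer levels. At level one, the gluing map from below to above is $\psi^{-1}$. Therefore $M\to\R/\Z$ is a fibration with fiber $S$, and the first return map of the vertical flow to the level $\tau=1/2$ is $\rho^{-1}\psi^{-1}=(\psi\rho)^{-1}$.

Now assume that $a\ne b$, so that $n\ge3$. For $v\in\Z/n\Z$, let $Y_v$ and $\delta_v$ be the images of $\widetilde Y_{kv}$ and $\widetilde\delta_{kv}$ in $S$. Multiplication by $k$ identifies $\Lambda(a,b,0)$ with the standard cycle on $\Z/n\Z$. By Lemma \ref{lem:graphsystem}, we have a $\Lambda(a,b,0)$-system on $S$. The maps $\rho$ and $\psi$ satisfy the hypotheses of Proposition \ref{prop:circulant}; here we use that $K$ is universal. Hence
$$\el(f_{a,b})=\el(\psi\rho)=\frac1{ab}.$$
In particular $f_{a,b}$ is pseudo-Anosov, and $M$ is hyperbolic by Thurston's hyperbolization theorem.

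Finally, fibered cones are open rational polyhedral cones, and the integral classes on their boundaries are not fibered \cite{Thu86}. We have seen that every primitive integral class in the open quadrant spanned by $\alpha$ and $\beta$ is fibered. If this quadrant were not contained in a single fibered cone, it would meet the boundary of one along a rational ray, which is impossible.
\end{proof}

Taking $(a,b)=(1,2q)$ and passing to the cyclic cover of degree $2p$, we obtain the following.

\begin{cor}\label{cor:onemanifold}
Every positive rational number is the asymptotic translation length of the monodromy of a fibration of a finite cyclic cover of $M$.
\end{cor}

Our results do not describe $\Spec(\Mod(S_g))$ for a fixed genus $g$, and Theorem \ref{thm:genus} determines the exponent of $G(q)$ only for almost all $q$. We end with the question that this leaves open.

\begin{question}
Is $G(q)=q^{1/2+o(1)}$ as $q\to\infty$ through all positive integers?
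\end{question}

\end{document}
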